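\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lat}{\mathfrak l}
\newcommand{\HH}{\mathcal H}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Hom}{{\rm Hom}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Finite generation of Hecke algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

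\begin{abstract}
We prove that the graded paramodular Hecke algebra of level $\p^n$ is a finitely generated ring if and only if $n\le 1$, and that its formal Hecke series is rational if and only if $n\le 1$. The failure of finite generation is a general phenomenon. In a split reductive $p$-adic group, among the compact open subgroups containing a given open subgroup of a split maximal torus, only finitely many up to conjugacy have a finitely generated Hecke algebra over $\Z$. For an arbitrary reductive $p$-adic group we give a necessary and sufficient condition for finite generation at a cofinal class of levels, and we deduce that finite generation holds at every level only if the group is compact modulo its center. The proofs rest on congruences modulo $p$ satisfied by long products of double cosets.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\Q_p$, with integers $\OF$, prime ideal $\p$, and residue field of order $q$. Let $G$ be the group of $F$-points of a connected reductive group, and let $K\subset G$ be a compact open subgroup. This paper concerns the question of when the Hecke algebra $\HH(G,K)=\Z[K\backslash G/K]$ is a finitely generated ring. Our main result for split groups, Theorem \ref{splitthm}, is that this is exceptional: among the $K$ that contain a given open subgroup of a split maximal torus, it happens for only finitely many conjugacy classes. For instance, the Hecke algebra of $\Gamma_0(\p^n)\subset\GL(2,F)$ is not finitely generated when $n$ is large. For arbitrary $G$, and $K=\exp(p\lat)$ with $\lat$ a uniform Lie lattice, Theorem \ref{criterionthm} gives a necessary and sufficient condition for finite generation. It follows that $G$ has arbitrarily small $K$ with infinitely generated Hecke algebra, unless $G$ is compact modulo its center.

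For the paramodular groups in $\GSp(4,F)$ we obtain a complete answer, which also covers the formal power series
\begin{equation}\label{serieseq}
\sum_{k=0}^\infty T(q^k)t^k
\end{equation}
whose $k$-th coefficient is the sum of the double cosets of degree $k$. At level $\OF$ this series is rational by Shimura \cite{S1} and Satake \cite{Sa}. At level $\p$, following work of Gallenk\"amper and Krieg \cite{GK}, a finite presentation of the graded Hecke algebra was found by Johnson-Leung, Parker and Roberts \cite{JLPR1}. They remarked that \eqref{serieseq} might not be rational, and later proved that it is \cite{JLPR2}. We show in Theorem \ref{paramodularthm} that these are the only two levels at which either result holds. For every $F$ and every $n\ge2$, the paramodular Hecke algebra of level $\p^n$ is not finitely generated, and \eqref{serieseq} is not rational over it.

The earlier results on finite generation that we know of for reductive groups are all positive. Over $\Z$ it holds for spherical Hecke algebras of classical groups \cite{Sa}, for pro-$p$ Iwahori subgroups \cite{V}, and for principal congruence subgroups \cite{Al}. For every $K$, the algebra $\HH(G,K)\otimes R$ is a finite module over a finitely generated center if $R=\C$, by Bernstein \cite{Be}, or if $R=\Z_\ell$ with $\ell\ne p$, by Dat, Helm, Kurinczuk and Moss \cite{DHKM}. Our results show that over $\Z$ or $\mathbb F_p$ not even finite generation remains. Infinitely generated Hecke algebras were previously constructed by Ciobotaru \cite{Ci} for certain groups of automorphisms of trees.

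Our main tool is Theorem \ref{congruencethm}, a congruence satisfied by all elements of a finitely generated subring. Its proof uses two known ideas. One is the restriction of Hecke operators to the fixed points of a $p$-group, which is the Brauer homomorphism in the form used by Treumann and Venkatesh \cite{TV}. The other is that far from the diagonal a Hecke operator is constant along unipotent orbits; this underlies the theory of asymptotics, as in \cite{BK}.

\section{Definitions and Notation}

We keep the notation $F,\OF,\p,q,G$ from the introduction. We choose a generator $\varpi$ of $\p$, write $v$ for the valuation with $v(\varpi)=1$, and put $|x|=q^{-v(x)}$. The Lie algebra of $G$ is $\g$, and we fix a faithful algebraic representation $G\subset\GL(d,F)$.

Let $K\subset G$ be a compact open subgroup, let $X=G/K$, and write $K_x$ for the stabilizer of $x\in X$. We regard $\HH=\HH(G,K)$ as the ring of $G$-invariant functions $T:X\times X\to\Z$ supported on finitely many orbits, with the product
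\[
(T_1T_2)(x,z)=\sum_{y\in X}T_1(x,y)T_2(y,z).
\]
For fixed $x$, both $T(x,y)$ and $T(y,x)$ vanish for all but finitely many $y$. The double coset $KgK$ corresponds to the characteristic function $T(g)$ of the orbit of $(K,gK)$, and this identifies $\HH$ with the ring defined in Sect.~3.1 of \cite{S2}. Put $\deg(g)=[K:K\cap gKg^{-1}]$. The map $T(g)\mapsto\deg(g)$ extends to a ring homomorphism, and $T(g_1\cdots g_s)$ occurs in $T(g_1)\cdots T(g_s)$. Hence
\begin{equation}\label{degeq}
\deg(g_1\cdots g_s)\le\deg(g_1)\cdots\deg(g_s),\quad\text{with equality only if}\quad T(g_1\cdots g_s)=T(g_1)\cdots T(g_s).
\end{equation}
The ring $\HH/p\HH$ is finitely generated exactly when $\HH=\mathcal A+p\HH$ for some finitely generated subring $\mathcal A$.

If $Q\subset G$ is a closed pro-$p$ subgroup, then its orbits on $X$ have $p$-power cardinality. Thus, for a finitely supported $Q$-invariant function $f:X\to\Z$,
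\begin{equation}\label{brauereq}
\sum_{x\in X}f(x)\equiv\sum_{x\in X^Q}f(x)\pmod p.
\end{equation}

Let $R$ be a ring, not necessarily commutative. A series is \emph{rational over $R$} if it lies in the smallest subring of $R[[t]]$ that contains $R[t]$ and is closed under those inversions that are possible in $R[[t]]$. This includes all quotients $P_1(t)P_2(t)^{-1}$ of polynomials with $P_2(0)\in R^\times$, as in \cite{JLPR2}.

\begin{lemma}\label{rationallemma}
The coefficients of a rational series over $R$ lie in a finitely generated subring of $R$.
\end{lemma}
\begin{proof}
The series with this property form a subring containing $R[t]$. The coefficients of $f^{-1}$ lie in the ring generated by $f(0)^{-1}$ and the coefficients of $f$.
\end{proof}

We call a $\Z_p$-lattice $\lat\subset\g$ \emph{uniform} if $[\lat,\lat]\subset2p\lat$ and $\lat L\subset p^2L$ for some lattice $L\subset F^d$. Any lattice becomes uniform after multiplication by a large power of $p$. We will use the following facts from Chapters 4 and 9 of \cite{DDMS}. If $\lat$ is uniform, then the exponential series maps $\lat$ bijectively onto a compact open subgroup $\exp\lat$ of $G$, with inverse given by the logarithm series. It induces a group isomorphism $\lat/p\lat\cong\exp\lat/\exp(p\lat)$. If $\lat'$ is also uniform, then so is $\lat\cap\lat'$, and $\exp\lat\cap\exp\lat'=\exp(\lat\cap\lat')$ has index $[\lat:\lat\cap\lat']$ in $\exp\lat$.

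\begin{lemma}\label{uniformlemma}
There is an integer $e\ge1$, depending only on $G$, such that every compact open subgroup $K$ has a normal subgroup $\exp\kk$ of index dividing $e$, with $\kk$ uniform.
\end{lemma}
\begin{proof}
The group $K$ preserves a lattice $L\subset F^d$. The kernel of its action on $L/p^2L$ has bounded index, and is a torsion-free pro-$p$ group of bounded rank (Theorem 5.2 of \cite{DDMS}). Such a group has a powerful open characteristic subgroup whose index is bounded in terms of $p$ and the rank (Theorem 3.10 of \cite{DDMS}). This subgroup is a uniform pro-$p$ group because it is torsion-free, so its logarithm is a uniform lattice (Theorem 4.5 and Sect.~9.4 of \cite{DDMS}).
\end{proof}

\section{Finitely generated subrings of $\HH$}\label{subringsec}

In this section we prove the congruence on which the next two sections depend. Besides $K$, we fix the following data:
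\begin{itemize}
\item a split torus $A\subset G$ and a non-trivial algebraic character $\alpha$ of $A$;
\item algebraic subgroups $U^+$ and $U^-$ of $G$ that are $F$-vector spaces, on which $a\in A$ acts by conjugation as the scalars $\alpha(a)$ and $\alpha(a)^{-1}$, respectively;
\item a closed pro-$p$ subgroup $Q$ that commutes with $A$ and normalizes $U^\pm$, such that $Y=X^Q$ is a finite union of $A$-orbits.
\end{itemize}
Put $\nu(a)=-v(\alpha(a))$. We choose representatives $y_j$ for the $A$-orbits in $Y$ and define the \emph{height} $h:Y\to\Z$ by $h(ay_j)=\nu(a)$. This makes sense because stabilizers are compact. A \emph{$U^\pm$-class} is a set $Y\cap U^\pm y$ with $y\in Y$. The group $A$ permutes the classes of each kind.

\begin{lemma}\label{heightlemma}
\begin{enumerate}
\item[(i)] For $T\in\HH$, the number $|h(y)-h(y')|$ is bounded on the pairs $y,y'\in Y$ with $T(y,y')\ne0$.
\item[(ii)] Every $U^\pm$-class is finite.
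\item[(iii)] There is an integer $c\ge1$ such that $h$ varies by at most $c$ on each class, and such that for all $T\in\HH$ and $y,y',z\in Y$,
\begin{align*}
T(y,z)&=T(y',z)\quad\text{if $y'\in U^+y$ and $h(z)\ge h(y)+c$},\\
T(z,y)&=T(z,y')\quad\text{if $y'\in U^-y$ and $h(z)\le h(y)-c$}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Translating by $A$, we may take $y$ among the $y_j$. Only finitely many pairs remain.

(ii). If $ay_j$ and $a'y_j$ are in the same class, then $a^{-1}a'$ lies in the projection to $A$ of the compact group $K_{y_j}\cap AU^\pm$. A compact group has finite orbits on $X$, so each class meets each $Ay_j$ in a finite set.

(iii). Again we may take $y$ among the $y_j$. By (ii) there are finitely many pairs $(y,y')$, which gives the first assertion. For each pair write $y'=uy$ with $u\in U^\pm$. Let $z=ay_i$. As $\pm\nu(a)\to\infty$, the element $a^{-1}ua$ tends to $1$. Thus $u$ fixes $z$ when $\pm h(z)$ is large, and the equalities follow from the invariance of $T$.
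\end{proof}

Let $\mathcal V$ be the space of finitely supported functions $Y\to\mathbb F_p$, with basis $\{\delta_y\}$ and pairing $\langle f,f'\rangle=\sum_yf(y)f'(y)$. Let $\mathcal V^\pm$ be the subspace of functions that are constant on $U^\pm$-classes. For $T\in\HH$ and $f\in\mathcal V$ we define
\[
(Tf)(y)=\sum_{z\in Y}T(y,z)f(z),\qquad(fT)(y)=\sum_{z\in Y}f(z)T(z,y).
\]
Then $\langle f,Tf'\rangle=\langle fT,f'\rangle$, and these operators commute with the action $a\delta_y=\delta_{ay}$ of $A$.

\begin{lemma}\label{modulelemma}
These formulas define a left action and a right action of $\HH$ on $\mathcal V$, and $\mathcal V^-\HH\subset\mathcal V^-$.
\end{lemma}
\begin{proof}
For $y,y'\in Y$ the function $z\mapsto T_1(y,z)T_2(z,y')$ on $X$ is $Q$-invariant, so the first assertion follows from \eqref{brauereq}. Let $f$ be the characteristic function of the class $Y\cap U^-y$. Since $U^-y$ is $Q$-stable, \eqref{brauereq} gives $(fT)(y')\equiv\sum_{z\in U^-y}T(z,y')$ for $y'\in Y$. The right side is a $U^-$-invariant function of $y'\in X$.
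\end{proof}

\begin{theorem}\label{congruencethm}
Let $N=\sum n_aa$ be an element of the group ring $\Z[\ker\nu]$. Assume that
\begin{equation}\label{radoneq}
\sum_an_a\,\#(Y\cap U^-y\cap U^+ay')\equiv0\pmod p\qquad\text{for all $y,y'\in Y$}.
\end{equation}
Then for every finitely generated subring $\mathcal A\subset\HH$ there is an integer $h_0$ such that
\[
\sum_an_aT(x,ax')\equiv0\pmod p
\]
for all $T\in\mathcal A+p\HH$ and all $x,x'\in Y$ with $h(x')-h(x)\ge h_0$.
\end{theorem}
\begin{proof}
The assumption \eqref{radoneq} says that
\begin{equation}\label{orthogonaleq}
\langle\mathcal V^-,N\mathcal V^+\rangle=0.
\end{equation}
Fix finitely many generators of $\mathcal A$, including $1$, and let $r\ge0$ be a common bound for them in Lemma \ref{heightlemma}(i). We take $h_0=2r+3c$. We may assume that $T=T_1\cdots T_s$ is a product of generators; there is no bound on $s$.

Put $m=h(x)+r+c$. Let $\theta$ be the characteristic function of the union of the $U^-$-classes that contain a point of height at most $m$. Then $\theta(y)=1$ if $h(y)\le m$, and $\theta(y)=0$ if $h(y)>m+c$. We view $\theta$ as a multiplication operator on $\mathcal V$; it preserves $\mathcal V^-$. Since $\theta\delta_x=\delta_x$ and $\theta N\delta_{x'}=0$, the Leibniz rule for the commutator $[\theta,T]=\theta T-T\theta$ gives, in $\mathbb F_p$,
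\begin{equation}\label{leibnizeq}
\sum_an_aT(x,ax')=\langle\delta_x,[\theta,T]N\delta_{x'}\rangle=\sum_{i=1}^s\langle f_i,[\theta,T_i]Nf_i'\rangle,
\end{equation}
where $f_i=\delta_xT_1\cdots T_{i-1}$ and $f_i'=T_{i+1}\cdots T_s\delta_{x'}$.

The matrix entries of $[\theta,T_i]$ are $(\theta(y)-\theta(y'))T_i(y,y')$. They vanish unless both $y$ and $y'$ lie in
\[
Y'=\{y\in Y:m-r\le h(y)\le m+c+r\}.
\]
As $Y'$ is stable under $\ker\nu$, the $i$-th term of \eqref{leibnizeq} depends only on the restrictions of $f_i$ and $f_i'$ to $Y'$. For $y\in Y'$ we have $h(x)+c\le h(y)\le h(x')-c$. By Lemma \ref{modulelemma},
\[
f_i(y)\equiv(T_1\cdots T_{i-1})(x,y),\qquad f_i'(y)\equiv(T_{i+1}\cdots T_s)(y,x').
\]
The constant $c$ does not depend on the Hecke operator. Therefore $f_i$ is constant on each $U^-$-class meeting $Y'$, and $f_i'$ is constant on each $U^+$-class meeting $Y'$. Changing these functions to zero on all other classes, we may assume that $f_i\in\mathcal V^-$ and $f_i'\in\mathcal V^+$. Now
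\[
\langle f_i,[\theta,T_i]Nf_i'\rangle=\langle(\theta f_i)T_i-\theta(f_iT_i),Nf_i'\rangle.
\]
The first entry on the right lies in $\mathcal V^-$ by Lemma \ref{modulelemma}, so this is zero by \eqref{orthogonaleq}.
\end{proof}

The numbers in \eqref{radoneq} are, modulo $p$, matrix entries of the Radon transform, that is, of the standard intertwining operator. Thus Theorem \ref{congruencethm} turns a degeneracy of this operator modulo $p$ into an obstruction to finite generation.

\section{Paramodular groups and rationality}

In this section $G=\GSp(4,F)$, defined by the alternating form $\langle\ ,\ \rangle$ on $F^4$ with matrix $\begin{bsmallmatrix}&1_2\\-1_2&\end{bsmallmatrix}$, and $\lambda$ is the similitude character. We first describe the fixed points of a suitable group $Q$, then verify \eqref{radoneq} with $N=1$, and finally deduce our results on generation and rationality. For $n\ge0$ let
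\[
\Delta(\p^n)=G\cap
\begin{bsmallmatrix}
\OF&\OF&\p^{-n}&\OF\\
\p^n&\OF&\OF&\OF\\
\p^n&\p^n&\OF&\p^n\\
\p^n&\OF&\OF&\OF
\end{bsmallmatrix},\qquad
K=\{g\in\Delta(\p^n):\lambda(g)\in\OF^\times\}.
\]
Then $K$ is the paramodular group of level $\p^n$ of \cite{RS}. The \emph{paramodular Hecke algebra} $\HH(\p^n)$ is the subring of $\HH=\HH(G,K)$ spanned by the $T(g)$ with $g\in\Delta(\p^n)$. It is graded by $v(\lambda(g))$, and $T(q^k)$ denotes the sum of its finitely many double cosets with $v(\lambda(g))=k$. For $n=1$ these are the objects studied in \cite{JLPR1,JLPR2}.

An $\OF$-lattice in $F^4$ is an orthogonal sum of two planes on which the form generates the ideals $\p^i$ and $\p^{i+n}$, for unique $i\in\Z$ and $n\ge0$. We call $n$ its \emph{level}. Thus the entries of a Gram matrix generate $\p^i$, and its Pfaffian has valuation $2i+n$. The group $G$ is transitive on the lattices of level $n$, and $K$ is the stabilizer of $\OF\oplus\OF\oplus\p^n\oplus\OF$. We therefore identify $X$ with the set of lattices of level $n$.

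It is convenient to change coordinates. Let $W=F^2$, and identify our symplectic space with $W\oplus W$, equipped with the form
\[
\langle(w,z),(w',z')\rangle=\det(w,z')+\det(z,w').
\]
In the corresponding $2\times2$ blocks, $G$ has the subgroups
\[
A=\left\{\begin{bsmallmatrix}a_1&\\&a_2\end{bsmallmatrix}:a_1,a_2\in F^\times\right\},\qquad
U^+=\left\{\begin{bsmallmatrix}1&\varphi\\&1\end{bsmallmatrix}:\tr\varphi=0\right\},\qquad
U^-=\left\{\begin{bsmallmatrix}1&\\\varphi&1\end{bsmallmatrix}:\tr\varphi=0\right\},
\]
and we take $\alpha=a_1/a_2$. In $\Mat(2,F)$ let $E=\begin{bsmallmatrix}0&1\\0&0\end{bsmallmatrix}$, $E'=\begin{bsmallmatrix}0&0\\\varpi&0\end{bsmallmatrix}$, and $\Pi=E+E'$. Let $Q$ be the closed subgroup of $G$ generated by $\diag(1+E,1+E)$ and $\diag(1+E',1+E')$. It is a pro-$p$ group, since its reduction modulo $\p$ is unipotent. It commutes with $A$ and normalizes $U^\pm$. Conjugation by $\Pi$ interchanges $E$ and $E'$, so $\pi=\diag(\Pi,\Pi)\in G$ normalizes $Q$ and $U^\pm$. Also $\pi$ commutes with $A$, and $\pi^2\in A$. As before, $Y=X^Q$.

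Assume now that $n\ge2$, and write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Put $L_0=\OF\oplus\OF$ and $L_1=\OF\oplus\p$. Define
\[
\Lambda(\psi)=\{(w+\psi z,z):w\in L_\epsilon,\ z\in L_0\}\quad\text{for $\psi\in\Mat(2,F)$},\qquad
\mathfrak b=\begin{cases}\p^{-1}E&\text{if $\epsilon=0$},\\ \OF\cdot1_2&\text{if $\epsilon=1$}.\end{cases}
\]
We have $\Lambda(\psi)=\Lambda(\psi')$ exactly when $\psi-\psi'\in\Hom(L_0,L_\epsilon)$. Thus
\[
Y_0=\{\Lambda(s+\psi'):s\in F,\ v(2s)=-m,\ \psi'\in\mathfrak b\}
\]
is a finite non-empty set.

\begin{lemma}\label{latticelemma}
We have $Y=AY_0\cup\pi AY_0$, and $Y_0$ is a union of $U^+$-classes.
\end{lemma}
\begin{proof}
Let $L\subset W$ be a lattice stable under $E$ and $E'$, with coordinate projections $\p^i$ and $\p^j$. Then $L\supset\p^j\oplus\p^{i+1}$. Hence $j\in\{i,i+1\}$, and in both cases $L=\p^i\oplus\p^j$. So the stable lattices in $W$ are the multiples of $L_0$ and of $L_1=\Pi L_0$.

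Every lattice in $W\oplus W$ has the form $\Lambda=\{(w+\psi z,z):w\in W_1,\ z\in W_2\}$. Here $W_1$ is its intersection with the first summand, $W_2$ is its projection to the second, and $\psi$ is unique modulo $\Hom(W_2,W_1)$. It is fixed by $Q$ if and only if $W_1$ and $W_2$ are stable under $E$ and $E'$, and $[E,\psi],[E',\psi]\in\Hom(W_2,W_1)$. After applying an element of $A\cup\pi A$ to a $Q$-fixed lattice, we may assume that $W_2=L_0$ and $W_1=L_\eta$ with $\eta\in\{0,1\}$. For $\psi=\begin{bsmallmatrix}a&b\\c&s\end{bsmallmatrix}$,
\[
[E,\psi]=\begin{bmatrix}c&s-a\\0&-c\end{bmatrix},\qquad
[E',\psi]=\varpi\begin{bmatrix}-b&0\\a-s&b\end{bmatrix},\qquad
\Hom(L_0,L_\eta)=\begin{bmatrix}\OF&\OF\\\p^\eta&\p^\eta\end{bmatrix}.
\]
The conditions are therefore $a-s\in\OF$, $c\in\p^\eta$, and $b\in\p^{\eta-1}$. Equivalently, modulo $\Hom(L_0,L_\eta)$ we have $\psi\in s+\p^{-1}E$ if $\eta=0$, and $\psi=s$ if $\eta=1$.

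In the coordinates $(w,z)\in L_\eta\oplus L_0$, the form on $\Lambda$ is $\det(w,z')+\det(z,w')+2s\det(z,z')$. Its values generate $\OF+2s\OF$, and its Pfaffian has valuation $\eta$. Hence the level of $\Lambda$ is $\eta+2\max(0,-v(2s))$. Since $m\ge1$, this equals $n$ exactly when $\eta=\epsilon$ and $v(2s)=-m$; the last condition is unchanged by adding an element of $\OF$ to $s$. This proves the first assertion. It also shows that $Y_0$ consists of the $\Lambda\in Y$ with $W_1=L_\epsilon$ and $W_2=L_0$. The second assertion follows, because $U^+$ does not change $W_1$ or $W_2$.
\end{proof}

In particular, we are in the setting of section \ref{subringsec}.

\begin{lemma}\label{blocklemma}
If $n\ge2$, then $\#(Y\cap U^-y\cap U^+y')$ is divisible by $q$ for all $y,y'\in Y$.
\end{lemma}
\begin{proof}
By Lemma \ref{latticelemma} we may assume that $y'\in Y_0$, so that the set in question lies in $Y_0$. The additive group $\mathfrak b$ acts on $Y_0$ by translating $\psi$. Its orbits $\mathcal B_s=\{\Lambda(s+\psi'):\psi'\in\mathfrak b\}$ have $q$ elements each. It suffices to show that each $\mathcal B_s$ lies in one $U^+$-orbit and in one $U^-$-orbit.

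The group $U^+$ adds matrices of trace zero to $\psi$. The matrix $E$ has trace zero, and for $b\in\OF$ we have $b\cdot1_2\equiv\diag(-b,b)$ modulo $\Hom(L_0,L_1)$. So $\mathcal B_s$ lies in one $U^+$-orbit.

Next, consider the following element of $\SL(W\oplus W)$, which has scalar blocks and need not be in $G$:
\[
\gamma=\begin{bmatrix}0&s\\-s^{-1}&2\end{bmatrix},\qquad
\gamma\begin{bmatrix}1&\varphi\\0&1\end{bmatrix}\gamma^{-1}=\begin{bmatrix}1&0\\-s^{-2}\varphi&1\end{bmatrix}.
\]
We claim that $\gamma$ fixes each $\Lambda=\Lambda(s+\psi')$ in $\mathcal B_s$. For $w\in L_\epsilon$ and $z\in L_0$ we have
\[
(1-\gamma)(w+sz+\psi'z,z)=(sz_1,z_1),\qquad z_1=s^{-1}(w+\psi'z).
\]
This vector is in $\Lambda$ provided that $z_1\in L_0$ and $\psi'z_1\in L_\epsilon$. Since $n\ge2$ we have $s^{-1}\in\p$. If $\epsilon=0$, both conditions follow from $s^{-1}\psi'\in\OF E$ and $\psi'^2=0$. If $\epsilon=1$, they follow from $z_1\in\p L_0\subset L_1$ and $\psi'\in\OF$. Thus $\gamma\Lambda\subset\Lambda$, and equality holds because $\det\gamma=1$.

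Finally, if $\Lambda$ and $u\Lambda$ are in $\mathcal B_s$ with $u\in U^+$, then $u\Lambda=\gamma u\gamma^{-1}\Lambda\in U^-\Lambda$.
\end{proof}

\begin{theorem}\label{Tqkthm}
Let $n\ge2$, and let $\mathcal A$ be a finitely generated subring of $\HH$. Then $\mathcal A+p\HH$ contains only finitely many of the $T(q^k)$.
\end{theorem}
\begin{proof}
By Lemma \ref{blocklemma}, Theorem \ref{congruencethm} applies with $N=1$; let $h_0$ be the resulting integer. Fix $x=gK\in Y$. The elements $g^{-1}\diag(1,\varpi^i)g$ with $i\ge0$ form a bounded set of endomorphisms. So there is an integer $j$ such that $g^{-1}a_kg\in\Delta(\p^n)$ for all $k\ge2j$, where $a_k=\diag(\varpi^j,\varpi^{k-j})\in A$. As $\lambda(a_k)=\varpi^k$, we get $T(q^k)(x,a_kx)=1$. But $h(a_kx)-h(x)=k-2j$. Hence $T(q^k)\notin\mathcal A+p\HH$ for $k\ge2j+h_0$.
\end{proof}

\begin{theorem}\label{paramodularthm}
For $n\ge0$ the following are equivalent:
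\begin{enumerate}
\item[(i)] $n\le1$;
\item[(ii)] the ring $\HH(\p^n)$ is finitely presented;
\item[(iii)] the ring $\HH(\p^n)$ is finitely generated;
\item[(iv)] the ring $\HH/p\HH$ is finitely generated;
\item[(v)] the series $\sum_{k\ge0}T(q^k)t^k$ is rational over $\HH(\p^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is known that (i) implies (ii) and (v). For $n=0$, the ring $\HH(\OF)$ is a polynomial ring over $\Z$ in three variables, and the series is rational \cite{S1,Sa}. For $n=1$, the ring has a presentation with four generators and seven relations (Theorem 3.10 of \cite{JLPR1}), and the series is a quotient of two polynomials over a commutative subring (Sect.~4 of \cite{JLPR2}).

Clearly (ii) implies (iii). Also (iii) implies (iv), because $\HH$ is generated by $\HH(\p^n)$ and $T(\varpi^{-1}1_4)$. If (iv) or (v) holds, then all $T(q^k)$ lie in $\mathcal A+p\HH$ for some finitely generated subring $\mathcal A$; for (v) this is Lemma \ref{rationallemma}. By Theorem \ref{Tqkthm} we then have $n\le1$.
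\end{proof}

We point out that Theorem \ref{Tqkthm} excludes any recursion that expresses the $T(q^k)$ integrally in terms of finitely many Hecke operators. It does not exclude the rationality of $\sum\chi(T(q^k))t^k$ for complex homomorphisms $\chi$, the question treated at level $\p$ in \cite{JLPR1}.

\section{Split groups}

In this section $G$ is split, $A$ is a split maximal torus with Lie algebra $\mathfrak a$, and $C$ is a compact open subgroup of $A$. We will apply Theorem \ref{congruencethm} to one root at a time. This requires three lemmas: the first describes the groups $K\supset C$ up to bounded index, the second reduces \eqref{radoneq} to $\SL(2,F)$, and the third treats $\SL(2,F)$.

Let $\mathfrak a_0=X_*(A)\otimes\OF\subset\mathfrak a$. Shrinking $C$, we assume that $C=\exp(p^{b_0}\mathfrak a_0)$ with $b_0\ge2$. A \emph{constant} is a number depending only on $G$ and $C$. For a root $\alpha$ let $\iota_\alpha:\SL(2,F)\to G$ be the homomorphism given by a Chevalley basis, and let $E_\alpha,H_\alpha,E_{-\alpha}$ be the images of the standard basis of $\mathfrak{sl}(2,F)$. We put $S_\alpha=C\cap\ker\alpha$. For $r\ge1$ let $D_r=\{\diag(z,z^{-1}):z\in1+\p^r\}$.

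\begin{lemma}\label{rootlemma}
There is a constant $b\ge0$ with the following property. If $K\supset C$ and $\kk$ is as in Lemma \ref{uniformlemma}, then there are integers $f(\alpha)$ such that
\[
p^b\kk_f\subset\kk\subset p^{-b}\kk_f,\qquad\text{where}\quad\kk_f=\mathfrak a_0\oplus\bigoplus_\alpha\p^{f(\alpha)}E_\alpha.
\]
In particular, $p^{2b}\OF\kk\subset\kk$.
\end{lemma}
\begin{proof}
Taking logarithms of $e$-th powers gives $ep^{b_0}\mathfrak a_0\subset\kk$. We have $\kk\cap\mathfrak a\subset\mathfrak a_0$, since elements of $\kk$ have integral eigenvalues in a faithful representation. Fix $R\in ep^{b_0}X_*(A)$ on which the roots take distinct non-zero values. The projections of $\g$ to $\mathfrak a$ and to the root spaces are fixed polynomials in $\ad R$ with rational coefficients, and $\ad R$ preserves $\kk$. So a constant power of $p$ multiplies $\kk$ into $(\kk\cap\mathfrak a)\oplus\bigoplus_\alpha(\kk\cap FE_\alpha)$. Let $\p^{f(\alpha)}E_\alpha$ be the $\OF$-span of $\kk\cap FE_\alpha$. Bracketing with $ep^{b_0}\OF H_\alpha$ gives $2ep^{b_0}\p^{f(\alpha)}E_\alpha\subset\kk$.
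\end{proof}

\begin{lemma}\label{toruslemma}
There is a constant $r\ge1$ such that, if $K\supset C$ and $y\in G/K$ is fixed by $S_\alpha$, then $\iota_\alpha^{-1}(K_y)$ contains a conjugate of $D_r$.
\end{lemma}
\begin{proof}
Suppose not. Then there are a root $\alpha$, groups $K_i\supset C$, and elements $g_i\in G$ such that $S_\alpha\subset g_iK_ig_i^{-1}$, while $\iota_\alpha^{-1}(g_iK_ig_i^{-1})$ contains no conjugate of $D_i$. Let $\kk_i$ be the lattice attached to $K_i$, and put $\lat_i=\Ad(g_i)\kk_i$. Let $\mathfrak s\subset\mathfrak a$ be the kernel of $\alpha$, and let $M$ be the centralizer of $\mathfrak s$; its Lie algebra is $\mathfrak m=\mathfrak s\oplus\mathfrak{sl}(2,F)$. Every $\lat_i$ contains the lattice $\mathfrak s_0=ep^{b_0}(\mathfrak a_0\cap\mathfrak s)$ of $\mathfrak s$. Fix $R'\in\mathfrak s_0\cap X_*(A)$ with centralizer $M$. We are free to multiply the $g_i$ on the left by elements of $M$.

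Every compact subgroup of $G$ lies in a maximal one, and the maximal compact subgroups are open and form finitely many conjugacy classes (Sect.~3.2 of \cite{T}). If $\exp\lat$ lies in a group with attached lattice $\kk'$, then $e\lat\subset\kk'$. Hence there are $n_i\in G$ such that the lattices $\Ad(n_i)\lat_i$ lie in one bounded set. Semisimple orbits are closed, so the orbit map $G/M\to\g$ of $R'$ is proper. Thus the $n_i$ are bounded in $G/M$. After changing the $g_i$, we may therefore assume that the $\lat_i$ themselves lie in one bounded set. The same argument applied to $\Ad(g_i)R\in\lat_i$ shows that the $g_i$ are bounded in $G/A$. Passing to a subsequence, we have $g_iA\to gA$ for some $g\in G$.

Let $\g'$ be the set of $Z\in\g$ for which there are $j\ge0$ and $Z_i\in\lat_i$ with $Z_i\to p^jZ$. Since $p^{2b}\OF\lat_i\subset\lat_i$, this is a Lie subalgebra over $F$. It contains $\mathfrak s$ and the split Cartan subalgebra $\Ad(g)\mathfrak a$. So it is spanned by $\Ad(g)\mathfrak a$ and root vectors, and it is the Lie algebra of a connected $F$-subgroup $G'$ containing $gAg^{-1}$ and $(\ker\alpha)^\circ$. The maximal split tori of $G'$ are conjugate (11.6 of \cite{BT}). Hence $(\ker\alpha)^\circ$ lies in a split maximal torus of $G$ that is contained in $G'$. This torus lies in $M$, so it equals $\mu A\mu^{-1}$ for some $\mu\in M$.

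We conclude that there are $Z_i\in\lat_i$ with $Z_i\to p^j\Ad(\mu)H_\alpha$. The projection $\g\to\mathfrak m$ is a polynomial in $\ad R'$ with rational coefficients. After increasing $j$, we may thus assume that $Z_i\in\mathfrak m$. The $\mathfrak s$-components of the $Z_i$ tend to zero, so they eventually lie in $\mathfrak s_0\subset\lat_i$. Subtracting them, we may assume that $Z_i\in\mathfrak{sl}(2,F)$. For large $i$, the eigenvalues of $Z_i$ are $\pm u_ip^j$ with $u_i\in\OF^\times$. Exponentiating $p^{2b+2}\OF Z_i\subset\lat_i$, we find a conjugate of $D_r$ in $\iota_\alpha^{-1}(g_iK_ig_i^{-1})$ with $r=v(p^{j+2b+2})$ independent of $i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{sl2lemma}
For each $r\ge1$ there is an integer $j\ge1$ with the following property. Let $J\subset\SL(2,F)$ be a compact open subgroup containing a conjugate of $D_r$. Let $O$ be a $J$-orbit in $F^2-0$, let $\phi$ be a non-zero linear form on $F^2$, and let $J_\phi$ be the stabilizer of $\phi$ in $J$. For $t\in F^\times$ let $\rho(t)$ be the number of $J_\phi$-orbits in $O\cap\phi^{-1}(t)$. Then
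\[
\rho(t\tau)\equiv\rho(t)\pmod p\qquad\text{for $\tau\in1+\p^{2j}$}.
\]
\end{lemma}
\begin{proof}
We may assume that $J\supset D_r$. Apply Lemma \ref{rootlemma} to $\SL(2,F)$ and $J$, and write $f_\pm$ for the two values of $f$. Conjugating by a diagonal element of $\GL(2,F)$, we arrange that $|f_+-f_-|\le1$. Since $[\kk,\kk]\subset\kk$, the $f_\pm$ are bounded below in terms of $r$. Put $m=\max(r,f_++v(p^b),f_-+v(p^b))$. Then $m-f_\pm$ is bounded in terms of $r$, and $J$ contains
\[
J'=\SL(2,F)\cap\begin{bmatrix}1+\p^r&\p^m\\\p^m&1+\p^r\end{bmatrix}.
\]
Scale $\phi$ so that $\phi(z)=a_1z_1+a_2z_2$ with $\max(|a_1|,|a_2|)=1$. Its stabilizer in $\SL(2,F)$ consists of the maps $1+xE_\phi$ with $x\in F$, where $E_\phi z=\phi(z)(a_2,-a_1)$. The matrix $E_\phi$ is integral, and one of its off-diagonal entries is a unit. So $1+xE_\phi\in J'$ exactly when $x\in\p^m$. If $1+xE_\phi\in J$, then $exE_\phi\in\kk$, and so $x\in\p^{m-\kappa}$ for some $\kappa\ge0$ depending only on $r$. Thus $[J_\phi:J'_\phi]$ divides $q^\kappa$.

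We take $j=\max(r,\kappa+1)$. Since $J_\phi$ acts freely on $\phi^{-1}(t)$, the number $[J_\phi:J'_\phi]\rho(t)$ is the sum of the analogous numbers $\rho'(t)$ for the $J'$-orbits $O'\subset O$. It is therefore enough to prove, for each $O'$, that
\begin{equation}\label{rhoprimeeq}
\rho'(t\tau)\equiv\rho'(t)\pmod{q^j}.
\end{equation}

After scaling $O'$ and possibly interchanging the coordinates, we may assume that $O'$ contains $(1,w)$ with $w\in\OF$. Then
\[
O'=\{(z_1,z_2):z_1\in1+\p^r,\ z_1z_2\in w+\p^m\}.
\]
If $a_2=0$, then $\rho'$ is the characteristic function of $a_1(1+\p^r)$, and \eqref{rhoprimeeq} is clear. Assume that $a_2\ne0$. We parametrize the line $\phi^{-1}(t)$ by $z=z_1$; the group $J'_\phi$ acts through translation by $ta_2\p^m$. With $\vol(\OF)=1$ we get
\[
\rho'(t)=q^m|ta_2|^{-1}\vol\{z\in1+\p^r:a_1z+a_2wz^{-1}\in t+a_2\p^m\}.
\]
If $|t|>\max(|a_1|,|a_2w|)$, this depends only on $|t|$. Otherwise let $\beta$ generate the ideal $(a_1,a_2w)$, so that $t/\beta\in\OF$. Define $l$ by $\p^l=a_2\beta^{-1}\p^m$, and put $\Phi(z)=b_1z+b_2z^{-1}$, where $b_1=a_1/\beta$ and $b_2=a_2w/\beta$ lie in $\OF$. Then
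\[
\rho'(t)=|t\beta|^{-1}\sigma(t/\beta),\qquad\sigma(s)=q^l\vol\{z\in1+\p^r:\Phi(z)\in s+\p^l\}.
\]
The factor $|t\beta|^{-1}$ is an integer. So it remains to show that $\sigma(s)-\sigma(s')\in q^j\Z$ when $s-s'\in\p^{2j}$.

This is trivial if $l\le2j$. Let $l>2j$, and consider the contribution to $\sigma$ of one coset $D$ of $\p^j$ in $1+\p^r$. For $z,z'\in D$,
\[
\Phi(z)-\Phi(z')=(z-z')\bigl(b_1-b_2(zz')^{-1}\bigr),
\]
and the last factor is constant modulo $\p^j$. If it lies in $\p^j$, then the set being measured meets $D$ in a union of cosets of $\p^{l-j}$, each of which contributes $q^j$. If it has valuation $i<j$, then $\Phi$ scales distances on $D$ by $q^{-i}$ and maps $D$ onto a coset of $\p^{i+j}$. In that case $D$ contributes $q^i$ if $s\in\Phi(D)$ and $0$ otherwise, so its contributions to $\sigma(s)$ and $\sigma(s')$ agree.
\end{proof}

\begin{theorem}\label{splitthm}
Let $G$ be split, and let $C$ be a compact open subgroup of a split maximal torus. There is a constant $n_0$ with the following property. Let $K\supset C$ be a compact open subgroup such that $\HH(G,K)$, or merely $\HH(G,K)\otimes\mathbb F_p$, is finitely generated. Then for every root $\alpha$ there are integers $i,i'$ with $i+i'\le n_0$ such that $K$ contains $\exp(\p^iE_\alpha)$ and $\exp(\p^{i'}E_{-\alpha})$. These subgroups $K$ fall into finitely many conjugacy classes.
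\end{theorem}
\begin{proof}
Let $\kk$ and $f$ be as in Lemma \ref{rootlemma}, and fix a root $\alpha$. For the first assertion we must bound $n_\alpha=f(\alpha)+f(-\alpha)$ by a constant. Choose $s\in F^\times$ with $v(s)=\lfloor(f(\alpha)-f(-\alpha))/2\rfloor$, and choose $g_0\in\iota_\alpha(\SL(2,F))$ with $\Ad(g_0^{-1})H_\alpha=sE_\alpha+s^{-1}E_{-\alpha}$. Put $x=g_0K$ and $\kk_x=\Ad(g_0)\kk$. If $B$ is the Killing form, then
\begin{equation}\label{killingeq}
B(\kk_x,H_\alpha)=B(\kk,sE_\alpha+s^{-1}E_{-\alpha})\subset p^{-b}\p^{\lfloor n_\alpha/2\rfloor}.
\end{equation}
We will show that the left side contains a non-zero constant.

We use section \ref{subringsec} with the torus $A$, the root groups $U^\pm$ of $\pm\alpha$, and $Q=C\cap K_x$. The group $Q$ contains $S_\alpha$, because $S_\alpha$ commutes with $g_0$. It is open in $A$, so it contains $\exp Z$ for some small regular $Z\in\mathfrak a$. If $gK\in Y=X^Q$, then $\Ad(g^{-1})eZ\in\kk$. Since the orbit map $G/A\to\g$ of $Z$ is proper, $Y$ is a finite union of $A$-orbits. Let $r$ and $j$ be given by Lemmas \ref{toruslemma} and \ref{sl2lemma}. Put $\tau=\exp(p^{2j})$ and $N=\alpha^\vee(\tau)-1\in\Z[\ker\nu]$.

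To verify \eqref{radoneq}, let $y,y'\in Y$. We may assume that $y'=\iota_\alpha(g)y$ with $g\in\SL(2,F)$, since otherwise both sets in \eqref{radoneq} are empty. By Lemma \ref{toruslemma}, the group $J=\iota_\alpha^{-1}(K_y)$ contains a conjugate of $D_r$. Let $e_1$ be the first basis vector of $F^2$, let $\phi$ be the first coordinate, and let $O=Jg^{-1}e_1$. For $u\in\SL(2,F)$ lower triangular unipotent and $t\in F^\times$,
\[
\iota_\alpha(u)y\in U^+\alpha^\vee(t)y'\iff tu^{-1}e_1\in O.
\]
The vectors $tu^{-1}e_1$ run once through the line $\phi^{-1}(t)$, and $J_\phi$ is the lower triangular unipotent subgroup of $J$. Hence $U^-y\cap U^+\alpha^\vee(t)y'$ has $\rho(t)$ elements. This set is $Q$-stable, so \eqref{radoneq} follows from \eqref{brauereq} and the congruence $\rho(\tau)\equiv\rho(1)$ of Lemma \ref{sl2lemma}.

Let $a_m=\alpha^\vee(\varpi^{-m})$, so that $\nu(a_m)=2m$. By our hypothesis and Theorem \ref{congruencethm}, for large $m$ we have $T(x,\alpha^\vee(\tau)a_mx)\equiv T(x,a_mx)$ modulo $p$ for \emph{all} $T\in\HH$. So these two pairs lie in the same $G$-orbit. That is, there are $k_m,k_m'\in K_x$ with
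\begin{equation}\label{conjeq}
a_m^{-1}k_ma_m=\alpha^\vee(\tau)k_m'.
\end{equation}
Along a subsequence, $k_m\to k$ and $k_m'\to k'$ in $K_x$. Write endomorphisms of $\g$ in blocks according to the eigenspaces $\g_i$ of $\ad H_\alpha$. The conjugation in \eqref{conjeq} multiplies the block $\g_i\to\g_{i'}$ by $\varpi^{m(i'-i)}$. It follows that $\Ad k$ and $\Ad k'$ are block triangular, in opposite directions, and that their diagonal blocks satisfy $(\Ad k)_{ii}=\tau^i(\Ad k')_{ii}$. Put $\omega(k)=\prod_i\det((\Ad k)_{ii})^i$, and define $\omega(k')$ in the same way. Since $B(H_\alpha,H_\alpha)=\sum_ii^2\dim\g_i$, we get
\[
\omega(k)=\tau^{B(H_\alpha,H_\alpha)}\omega(k').
\]
Write $k^e=\exp Z_1$ and $k'^e=\exp Z_2$ with $Z_1,Z_2\in\kk_x$. Then $\ad Z_1=\log\Ad(k^e)$ is block triangular, so $\omega(k)^e=\exp B(Z_1,H_\alpha)$; likewise $\omega(k')^e=\exp B(Z_2,H_\alpha)$. Therefore
\[
ep^{2j}B(H_\alpha,H_\alpha)=B(Z_1-Z_2,H_\alpha)\in B(\kk_x,H_\alpha).
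\]
By \eqref{killingeq} this bounds $n_\alpha$, and the first assertion follows.

For the second assertion, note that $K$ contains $C$ and all the groups $\exp(p^b\p^{f(\alpha)}E_\alpha)$. The product formula for Haar measure on the big cell now bounds the volume of $K$ below by a positive constant. Hence $K$ is conjugate to an open subgroup of bounded index in one of finitely many maximal compact subgroups. Each of these is topologically finitely generated, so it has only finitely many open subgroups of a given index.
\end{proof}

\begin{corollary}
For the following groups $K$, and all sufficiently large $n$, neither $\HH(G,K)$ nor $\HH(G,K)\otimes\mathbb F_p$ is finitely generated:
\begin{enumerate}
\item[(i)] the inverse image in $G(\OF)$ of $P(\OF/\p^n)$, where $P$ is a proper standard parabolic subgroup of a split group $G$;
\item[(ii)] the stabilizer in $\GSp(2m,F)$, for a fixed $m\ge2$, of a lattice whose smallest and largest elementary divisors differ by the factor $\p^n$.
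\end{enumerate}
\end{corollary}
\begin{proof}
Up to conjugacy these groups contain $A(\OF)$, and there is a root for which the least possible value of $i+i'$ in Theorem \ref{splitthm} is $n$.
\end{proof}

We add two comments on Theorem \ref{splitthm}. First, the finitely many classes include every $K$ that contains an Iwahori subgroup. To see this, let $I_1\subset K$ be a pro-$p$ Iwahori subgroup. By \cite{V}, the center $\mathcal Z$ of $\HH(G,I_1)$ is a finitely generated ring, and $\HH(G,I_1)$ is a finite $\mathcal Z$-module. The $K$-bi-invariant functions form a $\mathcal Z$-submodule, on which the product of $\HH(G,K)$ is $\mathcal Z$-bilinear. So $\HH(G,K)$ is a finite $\mathcal Z$-algebra. Second, because Lemma \ref{toruslemma} is proved by compactness, we do not obtain a value for $n_0$, and we have not determined the finite list in general.

\section{Small subgroups}

In this section $G$ is again an arbitrary connected reductive group, and $\delta=\dim_{\Q_p}\g$. We fix a uniform lattice $\lat$ and put
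\[
K^+=\exp\lat,\qquad K=\exp(p\lat).
\]
For these $K$ we characterize finite generation. The group $K$ is normal in $K^+$, and
\begin{equation}\label{latticedegeq}
\deg(g)=[\lat:\lat\cap\Ad(g)\lat]
\end{equation}
depends only on $K^+gK^+$. For $T\in\HH=\HH(G,K)$, let $\ell_g(T)$ be the sum of the coefficients of $T$ at the $K$-double cosets contained in $K^+gK^+$.

\begin{lemma}\label{chainlemma}
If $s\ge1$ and $\ell_g(T(g_1)\cdots T(g_s))$ is not divisible by $p$, then $\deg(g)=\deg(g_1)\cdots\deg(g_s)$.
\end{lemma}
\begin{proof}
For $\xi=g'K^+\in G/K^+$ put $\lat_\xi=\Ad(g')\lat$. The group $\lat_\xi/p\lat_\xi$ acts simply transitively, through the exponential, on the fiber of $X\to G/K^+$ over $\xi$. Call $(x_0,\dots,x_s)\in X^{s+1}$ a \emph{chain} if
\[
x_0\in K^+/K,\qquad x_s\in K^+gK^+/K,\qquad T(g_i)(x_{i-1},x_i)=1\quad\text{for $1\le i\le s$}.
\]
The number of chains is $p^\delta\deg(g)\,\ell_g(T(g_1)\cdots T(g_s))$. We count them again according to their images $\xi=(\xi_0,\dots,\xi_s)$ in $(G/K^+)^{s+1}$. The group $K^+$ acts on the chains and on their images. Writing $\lat_i=\lat_{\xi_i}$ and $\mathfrak d_\xi=\bigcap_i\lat_i$, the orbit of $\xi$ has $[\lat_0:\mathfrak d_\xi]$ elements.

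Fix a chain $(x_i)$ with image $\xi$. If $(x_i')$ is another, then $(x'_{i-1},x'_i)=\exp(Z_i)(x_{i-1},x_i)$ for some $Z_i\in\lat_{i-1}\cap\lat_i$, unique modulo $p(\lat_{i-1}\cap\lat_i)$. The $Z_i$ are subject only to the conditions $Z_i\equiv Z_{i+1}$ modulo $p\lat_i$. So the chains with image $\xi$ correspond to the kernel of the reduction modulo $p$ of
\[
\partial:\bigoplus_{i=1}^s(\lat_{i-1}\cap\lat_i)\longrightarrow\bigoplus_{i=1}^{s-1}\lat_i,\qquad(Z_i)\longmapsto(Z_i-Z_{i+1}).
\]
If $\mathfrak c_\xi$ is the cokernel of $\partial$, then this kernel has $p^\delta\#(\mathfrak c_\xi/p\mathfrak c_\xi)$ elements. Since $\deg(g)=[\lat_0:\lat_0\cap\lat_s]$, we obtain
\[
\ell_g(T(g_1)\cdots T(g_s))=\sum_\xi[\lat_0\cap\lat_s:\mathfrak d_\xi]\cdot\#(\mathfrak c_\xi/p\mathfrak c_\xi),
\]
where $\xi$ runs over representatives of the $K^+$-orbits of images of chains.

Every term is a power of $p$, so by hypothesis some term equals $1$. For that $\xi$, the map $\partial$ is surjective with kernel $\mathfrak d_\xi=\lat_0\cap\lat_s$. Normalize the Haar measure on $\g$ by $\vol(\lat)=1$. As $G$ is unimodular, every $\lat_i$ has volume $1$. The map $(Z_i)\mapsto(Z_1,\partial(Z_i))$ preserves volume on $\g^s$. Hence $\prod_i\vol(\lat_{i-1}\cap\lat_i)=\vol(\lat_0\cap\lat_s)$, which is the assertion by \eqref{latticedegeq}.
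\end{proof}

\begin{theorem}\label{criterionthm}
Let $\lat\subset\g$ be a uniform lattice and let $K=\exp(p\lat)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\HH(G,K)$ is finitely generated;
\item[(ii)] $\HH(G,K)\otimes\mathbb F_p$ is finitely generated;
\item[(iii)] there is a compact set $\Sigma\subset G$ such that every $g\in G$ can be written as $g=g_1\cdots g_s$ with $g_i\in\Sigma$ and
\[
[\lat:\lat\cap\Ad(g)\lat]=\prod_{i=1}^s[\lat:\lat\cap\Ad(g_i)\lat];
\]
\item[(iv)] there is a finite set of double cosets such that every double coset equals, in $\HH(G,K)$, a product of members of this set.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{degeq} and \eqref{latticedegeq}, (iii) implies (iv). Clearly (iv) implies (i), and (i) implies (ii). Assume (ii). Let $\Sigma\supset K^+$ be a finite union of double cosets that generate $\HH$ modulo $p$, and let $g\in G$. Since $\ell_g(T(g))=1$, there are $g_1,\dots,g_s\in\Sigma$ such that $\ell_g(T(g_1)\cdots T(g_s))$ is not divisible by $p$. In particular $g\in K^+g_1K\cdots Kg_sK^+$. The elements of $K^+$ lie in $\Sigma$ and have degree $1$. By Lemma \ref{chainlemma}, this gives a factorization as in (iii).
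\end{proof}

Condition (iii) is unchanged when $\lat$ is multiplied by a power of $p$. It is the mechanism behind the known finite generation for principal congruence subgroups \cite{Al}, and Theorem \ref{criterionthm} says that for the groups of this section there is no other. We finish by showing that it can fail in every isotropic group.

\begin{theorem}
The ring $\HH(G,K)$ is finitely generated for every compact open subgroup $K$ if and only if $G$ is compact modulo its center. Otherwise, $G$ has a basis of neighborhoods of $1$ consisting of compact open subgroups $K$ for which $\HH(G,K)\otimes\mathbb F_p$ is not finitely generated.
\end{theorem}
\begin{proof}
If $G$ is compact modulo its center $Z_G$, then $\HH(G,K)$ is a finite module over the group ring of the finitely generated group $Z_G/(Z_G\cap K)$. Assume from now on that $G/Z_G$ is not compact.

There is a maximal torus $S\subset G$ that is compact modulo $Z_G$ (Theorem 6.21 of \cite{PR}). Let $\mathfrak s'$ be the set of regular elements in its Lie algebra. Choose a $\Z_p$-lattice $\g_0\subset\g$ and an element $Z\in\mathfrak s'$ lying in $\g_0$ but not in $p\g_0$. The conjugation map from $G/S\times\mathfrak s'$ to the regular semisimple elements of $\g$ comes from a finite \'etale morphism, so it is open and proper. Hence there is $c\ge0$ such that $Z+p^c\g_0$ lies in the image of a compact set. The discriminant is then bounded away from zero on the conjugates of $Z+p^c\g_0$. It follows that for every lattice $\g_1$, the set of $g\in G$ for which $\Ad(g)(Z+p^c\g_0)$ meets $\g_1$ is relatively compact modulo $Z_G$.

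Fix $m>2c\delta$ and take $\g_1=\g_0+\Z_pp^{-m}Z$, so that $[\g_1:\g_0]=p^m$. Let $\Omega\subset G$ be symmetric, compact modulo $Z_G$, and contain both $1$ and the set just described. Any element of $\g_1$ outside $p^{-c}\g_0$ has a $\Z_p$-multiple in $Z+p^c\g_0$. Therefore
\[
\g_1\cap\Ad(g)\g_1\subset p^{-c}(\g_0\cap\Ad(g)\g_0)\qquad\text{for $g\notin\Omega$}.
\]
The functions $d_i(g)=[\g_i:\g_i\cap\Ad(g)\g_i]$ for $i=0,1$ are submultiplicative, and we obtain
\begin{equation}\label{comparisoneq}
d_1(g)\le p^md_0(g)\quad\text{for all $g$},\qquad d_1(g)\ge p^{m-c\delta}d_0(g)\quad\text{for $g\notin\Omega$}.
\end{equation}

For all large $k$ the lattice $\lat=p^k\g_1$ is uniform. Suppose that it satisfies (iii) of Theorem \ref{criterionthm}, with $1\in\Sigma$. Choose $g\notin\Omega\Sigma\Omega$, and write $g=g_1\cdots g_s$ as in (iii). Let $i$ be minimal with $g'=g_1\cdots g_i\notin\Omega$. Then $g'\in\Omega\Sigma$, so $g''=g_{i+1}\cdots g_s\notin\Omega$. Submultiplicativity forces $d_1(g)=d_1(g')d_1(g'')$, and \eqref{comparisoneq} gives
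\[
p^md_0(g)\ge d_1(g')d_1(g'')\ge p^{2m-2c\delta}d_0(g')d_0(g'')\ge p^{2m-2c\delta}d_0(g).
\]
This contradicts $m>2c\delta$. By Theorem \ref{criterionthm}, the groups $K=\exp(p^{k+1}\g_1)$ have the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. D. Allan, \emph{Hecke rings of congruence subgroups}, Bull. Amer. Math. Soc. \textbf{78} (1972), no.~4.

\bibitem{Be} J. N. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem{BK} R. Bezrukavnikov and D. Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015), 299--332.

\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Ci} C. Ciobotaru, \emph{Infinitely generated Hecke algebras with infinite presentation}, arXiv:1603.04599.

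\bibitem{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk, and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024), 929--949.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{GK} J. Gallenk\"amper and A. Krieg, \emph{The Hecke algebras for the orthogonal group $SO(2,3)$ and the paramodular group of degree $2$}, arXiv:1710.09156.

\bibitem{JLPR1} J. Johnson-Leung, J. Parker, and B. Roberts, \emph{The paramodular Hecke algebra}, arXiv:2310.13179.

\bibitem{JLPR2} J. Johnson-Leung, J. Parker, and B. Roberts, \emph{Further results on the paramodular Hecke algebra}, arXiv:2610.07520.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

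\bibitem{Sa} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $\p$-adic fields}, Publ. Math. IH\'ES \textbf{18} (1963), 5--69.

\bibitem{S1} G. Shimura, \emph{On modular correspondences for $Sp(n,\Z)$ and their congruence relations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{49} (1963), 824--828.

\bibitem{S2} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{T} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{TV} D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016), 177--228.

\bibitem{V} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a reductive $p$-adic group, II}, M\"unster J. Math. \textbf{7} (2014), 363--379.

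\end{thebibliography}
\end{document}
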